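# A short proof of $C^{1,1}$ regularity for a fully nonlinear free transmission problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main regularity theorem of Pimentel and Santos (arXiv:2010.15910) concerns strong solutions of $F_1(D^2u)=1$ in $\{u>0\}$ and $F_2(D^2u)=1$ in $\{u<0\}$. It states that they are locally $C^{1,1}$ if the negative phase has small density along the free boundary. We prove it in two short steps. A tangent ball shows that the density hypothesis prevents $u$ from changing sign. Harnack's inequality on a ball of radius comparable to $\sqrt{|u(x)|}$ then reduces the bound on $D^2u(x)$ to the interior estimate for a single equation. The proof uses no compactness, iteration or free boundary theory. It also removes the homogeneity assumption and replaces the unspecified density threshold by $1/2$.

## 1. The theorem

Let $B_1\subset\mathbb R^d$ be the unit ball. A *strong solution* is a function $u\in W^{2,d}_{\rm loc}(B_1)$, taken to be continuous, such that

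$$
F_1(D^2u)=1\ \text{ a.e. in }\{u>0\},\qquad F_2(D^2u)=1\ \text{ a.e. in }\{u<0\}. \tag{1}
$$

Pimentel and Santos [PS1] make the following assumptions.

* **(A1)** $F_i(0)=0$, and $\lambda\|P\|\le F_i(M+P)-F_i(M)\le\Lambda\|P\|$ for all symmetric matrices $M$ and $P\ge0$. Here $0<\lambda\le\Lambda$.
* **(A2)** $F_1$ and $F_2$ are convex.
* **(A3)** $F_1$ and $F_2$ are homogeneous of degree one.
* **(A4)** $|\{u<0\}\cap B_r(z)|\le C_0r^d$ for all $0<r<1/2$ and all $z\in B_1\cap(\partial\{u>0\}\cup\partial\{u<0\})$. The small constant $C_0>0$ is determined in their proof.

A constant is *universal* if it depends only on $d,\lambda,\Lambda$. The letter $C$ denotes universal constants.

### Previous results

Theorem 1 of [PS1] states that (A1)–(A4) imply $u\in C^{1,1}_{\rm loc}(B_1)$ and $\|D^2u\|_{L^\infty(B_{1/2})}\le C$. The proof takes $u$ to be normalized and the origin to be a free boundary point. Some normalization is necessary, as Section 4 shows.

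That proof adapts the method of Caffarelli–Karp–Shahgholian [CKS] and Lee–Shahgholian [LS], and has three stages.

1. A blow-up argument by contradiction gives quadratic growth at certain dyadic scales. It uses Hölder compactness, stability of viscosity solutions and the strong maximum principle.
2. An induction extends the growth bound to all scales.
3. The interior estimate for convex equations is applied away from the free boundary.

I know of no simpler proof in the literature. The journal version [PS2] has different main results: $C^{1,\text{Log-Lip}}$ regularity by approximation methods, and quadratic growth at branch points under a pointwise density condition. See also the survey [BPU].

For a single operator, $F_1=F_2$, no density hypothesis is needed. This is due to Andersson–Lindgren–Shahgholian [ALS] for the Laplacian and to Figalli–Shahgholian [FS] for convex operators. None of these results is used below.

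### What we prove

**Theorem 1.** *Assume (A1) and (A2). Let $u$ be a strong solution of (1) such that*

$$
\liminf_{r\to0}\frac{|\{u<0\}\cap B_r(z)|}{|B_r|}<\frac12\qquad\text{for every } z\in B_1\cap\partial\{u<0\}. \tag{D}
$$

*Then either $u\ge0$ in $B_1$ or $u<0$ in $B_1$. Moreover,*

$$
\|D^2u(x)\|\le C\Big(1+\frac{|u(x)|}{(1-|x|)^2}\Big)\qquad\text{for a.e. }x\in B_1. \tag{2}
$$

*In particular $u\in C^{1,1}_{\rm loc}(B_1)$, and*

$$
\|D^2u\|_{L^\infty(B_{1/2})}\le C\Big(1+\inf_{B_{1/2}}|u|\Big). \tag{3}
$$

Assumption (A4) with any $C_0<|B_1|/2$ implies (D). The right side of (3) is universally bounded if $\|u\|_{L^\infty(B_1)}\le1$, and also if $u(0)=0$. So Theorem 1 contains [PS1, Theorem 1] under either normalization.

The new point is that the density hypothesis excludes a change of sign, which makes stages 1 and 2 unnecessary. As a result, (A3) is dropped, the threshold is explicit, and the density need only be controlled along one sequence of radii at each point.

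The second step of our proof is a variant of a classical idea. Harnack's inequality is the standard route to optimal regularity in the obstacle problem [C]. Choosing the radius as a power of $u(x)$ is familiar from the Alt–Phillips problem [AP].

## 2. Two textbook estimates

Let $\mathcal M^\pm$ be the Pucci operators with constants $\lambda/d$ and $\Lambda$. By (A1), $\mathcal M^-\le F_i\le\mathcal M^+$.

The gradient of a Sobolev function vanishes a.e. on each level set [GT, Lemma 7.7]. Applying this twice gives $D^2u=0$ a.e. on $\{u=0\}$. Hence, if $u$ solves (1), the function $v=u$ satisfies

$$
\mathcal M^-(D^2v)\le1,\qquad \mathcal M^+(D^2v)\ge-1 \tag{4}
$$

a.e. in $B_1$. The pair (4) is preserved when $v$ is replaced by $-v$ or by $v$ plus a constant.

For $W^{2,d}_{\rm loc}$ functions, such a.e. inequalities and equations also hold in the viscosity sense [L]. The following estimates therefore apply to them.

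**Harnack's inequality** (Krylov–Safonov; [CC, Theorem 4.3], with the usual scaling and covering). *There is a universal $H$ such that, if $v\ge0$ satisfies (4) in $B_{3r/2}(x)$, then*

$$
\sup_{B_r(x)}v\le H\Big(\inf_{B_r(x)}v+r^2\Big). \tag{H}
$$

**The interior estimate** (Evans–Krylov; [CC, Theorem 6.6]). *Let $F$ be convex and satisfy (A1). If $w$ is bounded and $F(D^2w)=1$ in $B_r(x)$, then $w\in C^2(B_r(x))$ and*

$$
\|D^2w(x)\|\le C\Big(1+r^{-2}\sup_{B_r(x)}|w|\Big). \tag{EK}
$$

To match the statement in [CC], use the concave operator $M\mapsto1-F(-M)$ and the function $y\mapsto-r^{-2}w(x+ry)$.

Neither estimate involves a free boundary. The proof in [PS1] also relies on the Krylov–Safonov theory and on (EK). The bound (EK) cannot be avoided, since it is the case of the theorem in which $u>0$ everywhere.

## 3. Proof of Theorem 1

**Step 1: $u$ has one sign.** Suppose that the open set $N=\{u<0\}$ is neither empty nor all of $B_1$. Since $B_1$ is connected, there is a point $p\in B_1\cap\partial N$. Choose $y\in N$ so close to $p$ that $|y-p|<1-|y|$.

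The largest open ball $B\subset N$ centered at $y$ has radius at most $|y-p|$. It therefore touches $\partial N$ at a point $z\in B_1$. A ball has density $1/2$ at each of its boundary points, so

$$
\liminf_{r\to0}\frac{|N\cap B_r(z)|}{|B_r|}\ \ge\ \lim_{r\to0}\frac{|B\cap B_r(z)|}{|B_r|}=\frac12 .
$$

This contradicts (D). Thus $v:=|u|$ equals $u$ throughout $B_1$, or equals $-u$ throughout $B_1$. In either case $v\ge0$ satisfies (4).

**Step 2: the Hessian bound.** Since $D^2u=0$ a.e. on $\{u=0\}$, it suffices to prove (2) at points $x$ with $v(x)>0$. Put

$$
r=\min\left\{\frac{1-|x|}{2},\ \sqrt{\frac{v(x)}{2H}}\right\}.
$$

Then $B_{3r/2}(x)\subset B_1$, and (H) gives both

$$
\inf_{B_r(x)}v\ \ge\ \frac{v(x)}{H}-r^2\ >\ 0
\qquad\text{and}\qquad
\sup_{B_r(x)}v\ \le\ H\big(v(x)+r^2\big).
$$

By the first inequality, $u$ solves a single equation $F_i(D^2u)=1$ in all of $B_r(x)$. By (EK) and the second inequality,

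$$
\|D^2u(x)\|\le C\Big(1+\frac{v(x)}{r^2}\Big)
= C\Big(1+\max\Big\{\frac{4v(x)}{(1-|x|)^2},\,2H\Big\}\Big).
$$

This proves (2). Since $u$ is continuous, $D^2u$ is locally bounded, so $u\in C^{1,1}_{\rm loc}(B_1)$. Finally, (H) gives $\sup_{B_{1/2}}v\le H(\inf_{B_{1/2}}v+1/4)$, and (3) follows from (2). $\qquad\blacksquare$

The main theorem is now proved. The remaining two sections are complements.

## 4. Sharpness

In this section $d\ge2$.

**A normalization is necessary.** Take $F_1=F_2=\operatorname{tr}$ and, for $t>0$,

$$
u=\frac{|x|^2}{2d}+t(1+x_1x_2).
$$

This solution is positive in $B_1$, so (A1)–(A4) hold. But $\partial_{12}u=t=u(0)$. Hence the term $\inf|u|$ in (3) cannot be dropped, and the linear dependence on it is optimal.

**The threshold $1/2$ is optimal for the sign conclusion.** Take $F_1=F_2=\operatorname{tr}$ and $u=(|x|^2-\frac1{16})/(2d)$, a rescaling of [PS1, Example 1]. This solution changes sign. Its negative phase is $B_{1/4}$, which fills less than half of every ball centered on $\partial B_{1/4}$. So (A4) holds with $C_0=|B_1|/2$.

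In this example $Du\ne0$ on the free boundary, so the quadratic growth on which [PS1] relies also fails. Theorem 1 therefore covers every value of $C_0$ that the original argument could produce.

**For right-hand side zero, the threshold is also optimal for regularity.** The proof in Section 3 is unchanged if the right-hand sides in (1) are replaced by $0$.

Let $d=2$ and $1<\alpha<2$. Let $T$ be a linear map taking the first quadrant onto the sector $\{0<\arg\zeta<\pi/\alpha\}$. In that quadrant, $u(x)=\operatorname{Im}\big((Tx)^\alpha\big)$ is positive and solves an elliptic equation $au_{11}+2bu_{12}+cu_{22}=0$ with constant coefficients. It vanishes on both sides of the quadrant.

Extend $u$ oddly across both axes. The extension is $C^1$ and its Hessian is $O(|x|^{\alpha-2})$, so it lies in $W^{2,2}_{\rm loc}$. It solves

$$
au_{11}\pm2bu_{12}+cu_{22}=0\qquad\text{in }\{\pm u>0\}.
$$

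Its negative phase has density exactly $1/2$ at every free boundary point. Being homogeneous of degree $\alpha<2$, it is not $C^{1,1}$. I do not claim such an example for right-hand side $1$.

## 5. Density at a single point

Step 1 uses the density hypothesis at every free boundary point, as (A4) allows. The intermediate result [PS1, Corollary 1] assumes it at only one point, and only at certain dyadic scales, and concludes quadratic growth there. This is the type of statement kept in [PS2]. It is not needed for Theorem 1, but it too has a direct proof, valid for functions that change sign.

We use the **local maximum principle** [CC, Theorem 4.8(2)]: *if $v$ is bounded and satisfies (4) in $B_s(y)$, then*

$$
v(y)\le C\Big(\frac1{|B_s|}\int_{B_s(y)}v^+\,dx+s^2\Big). \tag{5}
$$

**Proposition 2.** *There is a universal $\varepsilon>0$ with the following property. Let $u\in W^{2,d}_{\rm loc}(B_R(z))$ be bounded, satisfy (4), and vanish at $z$. Write $S(r)=\sup_{B_r(z)}|u|$. Suppose that, for each $r=2^{-k}R$ with $k\ge0$,*

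$$
|\{u<0\}\cap B_r(z)|\le\varepsilon|B_r|\qquad\text{or}\qquad S(r/2)\le \tfrac1{16}S(r).
$$

*Then $S(r)\le C\big(1+R^{-2}S(R)\big)r^2$ for $0<r\le R$.*

*Proof.* Suppose that the first alternative holds at $r$. Apply (5) to $-u$ in $B_{r/4}(y)$ for each $y\in B_{3r/4}(z)$. This gives

$$
m:=\sup_{B_{3r/4}(z)}\max\{-u,0\}\le C\big(\varepsilon S(r)+r^2\big).
$$

The function $u+m$ is nonnegative in $B_{3r/4}(z)$ and equals $m$ at $z$. By (H),

$$
S(r/2)\le m+H(m+r^2/4)\le C_1\big(\varepsilon S(r)+r^2\big),
$$

where $C_1$ is universal and independent of $\varepsilon$. Take $\varepsilon=1/(16C_1)$. Under either alternative we then have

$$
S(r/2)\le \tfrac1{16}S(r)+C_1r^2 .
$$

So the numbers $a_k=S(2^{-k}R)/(2^{-k}R)^2$ satisfy $a_{k+1}\le a_k/4+4C_1$. By induction, $a_k\le\max\{a_0,6C_1\}$ for all $k$. Passing to intermediate radii costs a factor of $4$. $\qquad\blacksquare$

With $z\in B_{1/2}$ and $R=1/2$, this gives [PS1, Corollary 1] without convexity or homogeneity.
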